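\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[A converse to the parent Hamiltonian theorem]{A converse to the parent Hamiltonian theorem for matrix product states}
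\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ be a translation invariant finite range interaction on a spin chain whose unique gapped ground state is a normal matrix product state. We prove that $h$ is a hermitian square up to a constant and a telescoping term if and only if a certain finite matrix $\kappa(h)$ vanishes. For every such $h$, the error of the $n$-site semidefinite lower bound for the energy density has the exact order $\norm{\kappa(h)T^n}^2$, where $T$ is the invertible part of the transfer operator.
\end{abstract}

\maketitle

\section{Introduction and Main Results}
Let $\cA$ denote the $*$-algebra of local observables of a spin chain. It is the union of the algebras $\cA_I=\bigotimes_{x\in I}M_d$ over all finite intervals $I\subset\dZ$. Put $\cA_n=\cA_{[1,n]}$ and let $\tau$ be the right shift. An \emph{interaction} is an element $h=h^*\in\cA$. It defines the derivation $\delta_h(a)=\sum_{x\in\dZ}[\tau^xh,a]$ and the ground state energy density $e(h)=\min\varphi(h)$, where $\varphi$ runs over the $\tau$-invariant states. We write $a\sim a'$ if $a-a'=b-\tau b$ for some $b\in\cA$. Equivalent interactions describe the same Hamiltonian $\sum_x\tau^xh$. This Hamiltonian is \emph{frustration-free} if $h-e(h)\sim y^*y$ for some $y\in\cA$. Its frustration at range $n$ is
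$$
f_n(h)=\inf\{f\in\dR:\ h-e(h)+f\sim y^*y\ \text{for some}\ y\in\cA_n\}.
$$
By duality, $e(h)-f_n(h)$ is the standard semidefinite lower bound for $e(h)$, obtained by minimizing the energy over the $n$-site density matrices whose left and right $(n-1)$-site marginals agree (see \cite{ksdn}).

Fix $A_1,\dots,A_d\in M_D$ and write $A_\bi=A_{i_1}\cdots A_{i_n}$ for a word $\bi=i_1\dots i_n$. We assume that the products of some length $\ell$ span $M_D$, and we use the usual normalization $\sum_jA_jA_j^*=1$, $\sum_jA_j^*\rho A_j=\rho$, where $\rho>0$ and $\tr\rho=1$. For $a=(a_{\bi\bj})\in\cA_I$ and $Y\in M_D$ put
$$
E^I_a(Y)=\sum_{\bi,\bj}a_{\bi\bj}A_\bj YA_\bi^*,\qquad E(Y)=\sum_jA_jYA_j^*,\qquad \omega(a)=\tr\big(\rho E_a^I(1)\big).
$$
Then $\omega$ is a \emph{normal matrix product state} and $E$ is its transfer operator. Let $\cG_I$ be the subspace of $\cH_I=\bigotimes_{x\in I}\dC^d$ spanned by the $D^2$ vectors $\bi\mapsto(A_\bi)_{\alpha\beta}$. Let $P_I$ be the projection onto $\cG_I$, and $Q_I=1-P_I$. For these objects too, a subscript $n$ stands for $[1,n]$. We call an interaction $h$ \emph{admissible} if
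\begin{itemize}
\item[(G1)] $\omega$ is the only invariant state $\varphi$ with $\varphi(h)=e(h)$, and
\item[(G2)] there is a $\gamma>0$ such that $\omega(a^*\delta_h(a))\geq\gamma\big(\omega(a^*a)-|\omega(a)|^2\big)$ for all $a\in\cA$.
\end{itemize}
Both conditions hold when $\omega$ is the unique ground state of the infinite chain and has a spectral gap.

The parent Hamiltonian theorem of Fannes, Nachtergaele and Werner \cite{fnw} says that every positive element of $\cA_n$ with kernel $\cG_n$, $n>\ell$, is admissible. These interactions are frustration-free by construction. The theorem leaves open the converse question: which gapped Hamiltonians with the ground state $\omega$ are frustration-free, and which of them are parent Hamiltonians? We answer it completely.

The answer involves the following matrix. Let $V=\Ran E^{D^2}$, let $\Pi$ be the projection of $M_D$ onto $V$ along $\Ker E^{D^2}$, and let $T$ be the restriction of $E$ to $V$. It is invertible. The operator
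$$
\Lambda(a)=T^{u-1}\,\Pi\, E_a^{[u,v]}\,T^{-v}\in\End V,\qquad a\in\cA_{[u,v]},
$$
does not change when $[u,v]$ is enlarged. Put $\cN=\{a\in\cA:\omega(a^*a)=0\}$. Let $\cE$ be the real vector space of interactions $h$ for which there is a $b\in\cA$ with
\begin{equation}\label{tele}
h-\omega(h)-b+\tau b\in\cN,\qquad\omega(b)=0,
\end{equation}
and define
$$
\kappa(h)=\Lambda(\im b),\qquad\text{where }\im b=(b-b^*)/2i.
$$
We shall see that $\cE$ contains all admissible interactions, and that $\kappa(h)$ is independent of $b$ and belongs to
$$
\cC=\{K\in\End V:\ KT=TK,\ K(1)=0,\ K(Y^*)=K(Y)^*\text{ for }Y\in V\}.
$$

\begin{thm}\label{main}
For an admissible interaction $h$ the following are equivalent:\\
(i) $h-e(h)\sim g$, where $g\in\cA_n$ is positive and $\Ker g=\cG_n$, for some $n>\ell$.\\
(ii) $h-e(h)\sim y^*y$ for some $y\in\cA$.\\
(iii) $\kappa(h)=0$.\\
Every element of $\cC$ is equal to $\kappa(h)$ for some admissible $h$. In particular, all admissible interactions are frustration-free if and only if $E$ has no eigenvalues other than $0$ and $1$.
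\end{thm}

\begin{thm}\label{rate}
For every admissible $h$ there is a constant $C>0$ such that
$$
C^{-1}\norm{\kappa(h)T^n}^2\leq f_n(h)\leq C\norm{\kappa(h)T^n}^2
$$
for all sufficiently large $n$.
\end{thm}

For example, the AKLT chain in a weak nonzero magnetic field is not frustration-free at any range, and its $f_n$ has the order $9^{-n}$.

The closest earlier work concerns the linear problem of making $\omega$ an eigenstate. Garre Rubio, Moln\'ar, Schuch and Verstraete \cite{gmsv} characterized this property by a telescoping equation like (\ref{tele}). Gioia, Moudgalya and Motrunich \cite{gmm} distinguished Hamiltonians which are sums of hermitian local terms with the given eigenstate (type I) from those which need non-hermitian terms (type II). Wang, Gotta and Moudgalya \cite{wgm} gave an exhaustive construction of such Hamiltonians for matrix product states. Lemmas \ref{cob} and \ref{lin} below belong to this linear theory, and no novelty is claimed for them. The new points are that the terms can be made \emph{positive}, which is the implication (iii)$\to$(i), and the two-sided estimate of Theorem \ref{rate}.

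Scalar products are linear in the second variable. We write $a\preceq_na'$ if $a'-a$ is equivalent to a positive element of $\cA_n$, and $a\preceq a'$ if this holds for some $n$. The letter $C$ denotes varying constants which depend only on the matrices $A_j$ and on the interaction under consideration.

\section{Proofs of the Main Results}
Put $p=\ell+1$, $q=Q_p$ and $N_n=\sum_{x=0}^{n-p}\tau^xq$. Clearly $N_nP_n=0$. We use four known facts. For the first three see \cite{fnw}, in particular Sections 5 and 6, and \cite{n}. The fourth is contained in \cite{br}, Theorem 6.2.58.
\begin{itemize}
\item[(F1)] There is a $\theta\in(0,1)$ such that $\norm{E^n(Y)-\tr(\rho Y)1}\leq C\theta^n\norm{Y}$.
\item[(F2)] The interaction $q$ is admissible, and there is a $\gamma_0>0$ such that $N_n\geq\gamma_0Q_n$ for $n\geq p$. Hence $Q_n\preceq_n\gamma_0^{-1}nq$.
\item[(F3)] $\norm{P_IP_J-P_{I\cup J}}\leq C\theta^{|I\cap J|}$ for overlapping intervals $I$ and $J$.
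\item[(F4)] If $\varphi$ is invariant and $\varphi(h)=e(h)$, then $\varphi(a^*\delta_h(a))\geq0$ for all $a\in\cA$.
\end{itemize}

We work in the following model of the GNS representation of $\omega$. Let $\cK_I$ be the space of $M_D$-valued functions on the words indexed by $I$, with $\ip{\xi}{\eta}=\sum_\bi\tr(\xi(\bi)^*\rho\,\eta(\bi))$. The algebra $\cA_I$ acts on the variable $\bi$. For $I\subset J$ we embed $\cK_I$ isometrically into $\cK_J$ by setting $\xi(\bj\bi\bk)=A_\bj\xi(\bi)A_\bk$. Let $\cK$ be the completion of the union. The functions $\Omega(\bi)=A_\bi$ define one unit vector $\Omega\in\cK$, and $\omega(a)=\ip{\Omega}{a\Omega}$. The shift is implemented by a unitary $U$ which fixes $\Omega$. By (F1), $U^k$ tends weakly to the projection onto $\dC\Omega$ as $|k|\to\infty$. An element $a\in\cA_I$ lies in $\cN$ if and only if $a\Omega=0$, that is, $aP_I=0$. For $|I|\geq\ell$ we have $\cA_I\Omega=\cK_I$.

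For a half-line $J$ let $\cK_J$ be the closed span of the $\cK_I$, $I\subset J$. Extensions to the left and to the right act on different factors of $M_D=\dC^D\otimes\dC^D$. Thus $\cK=\mathcal L\otimes\cH_n\otimes\mathcal R$, where $\mathcal L$ and $\mathcal R$ contain these two copies of $\dC^D$, and
\begin{equation}\label{inter}
\cK_{[1,\infty)}\cap\cK_{(-\infty,n]}=(\dC^D\otimes\cH_n\otimes\mathcal R)\cap(\mathcal L\otimes\cH_n\otimes\dC^D)=\cK_{[1,n]}.
\end{equation}

The theorems will be derived from five lemmas.

\begin{lemma}\label{cob}
Every interaction which satisfies (G2) belongs to $\cE$. Let $h\in\cE\cap\cA_n$, $n\geq\ell$, and put $v=(h-\omega(h))\Omega$. Then (\ref{tele}) has a solution $b\in\cA_n$, and every solution satisfies $b\Omega=\sum_{x\geq0}U^xv$, the series being weakly convergent.
\end{lemma}
\begin{proof}
Let $h\in\cA_n$ be any interaction, $n\geq\ell$, and define $v$ as above. Condition (\ref{tele}) says that $\eta=b\Omega$ solves
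\begin{equation}\label{eta}
(1-U)\eta=v,\qquad\eta\perp\Omega.
\end{equation}
If $\eta\in\cK$ is any solution of (\ref{eta}), then $U^k\eta\to0$ weakly, so that $\eta=\sum_{x\geq0}U^xv=-\sum_{x<0}U^xv$. By (\ref{inter}), $\eta\in\cK_{[1,n]}=\cA_n\Omega$.

It remains to solve (\ref{eta}) in $\cK$ when (G2) holds. Put $H_k=\sum_{x=0}^{k-1}\tau^x(h-\omega(h))$. Only boundary terms contribute to $\delta_h(H_k)$, so $\norm{\delta_h(H_k)}\leq C$. Then (G2) gives $\gamma\norm{H_k\Omega}^2\leq C\norm{H_k\Omega}$. As in the usual coboundary argument of ergodic theory, let $\eta$ be a weak cluster point of the bounded sequence $H_k\Omega\perp\Omega$. Since $(1-U)H_k\Omega=v-U^kv\to v$ weakly, $\eta$ solves (\ref{eta}).
\end{proof}

The matrix entries of $E_a^I$ are the numbers $\ip{g}{ag'}$, where $g$ and $g'$ run over the $D^2$ spanning vectors of $\cG_I$. Hence $E_a^I=0$ if and only if $P_IaP_I=0$. For $|I|\geq\ell$ the Gram matrix of these vectors is invertible, and by (F1) it has an invertible limit as $|I|\to\infty$. So for $|I|\geq\ell$ the map $a\mapsto E_a^I$ is a bijection of $P_I\cA_IP_I$ onto $\End M_D$, and its inverse is bounded uniformly in $I$. The definitions also give
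$$
E^I_{a^*}(Y)=E_a^I(Y^*)^*,\qquad\Lambda(\tau a)=T\Lambda(a)T^{-1},\qquad\omega(a)=\tr\big(\rho\,\Lambda(a)(1)\big).
$$
Finally, if $a=a^*\in\cA_I$ and $E_a^I=0$, then the hermitian element $i[a,P_I]$ satisfies
\begin{equation}\label{trick}
i[a,P_I]\,\Omega=ia\Omega.
\end{equation}

\begin{lemma}\label{lin}
The map $\kappa$ is a well-defined real linear map of $\cE$ onto $\cC$, constant on equivalence classes. We have $\kappa(h)=0$ if and only if $h-\omega(h)\sim w$ for some $w=w^*\in\cN$.
\end{lemma}
\begin{proof}
By Lemma \ref{cob}, $b$ is unique modulo $\cN$. Since $\Lambda$ vanishes on $\cN$ and on $\cN^*$, the map $\kappa$ is well-defined and linear. Applying $\Lambda$ to the imaginary part of the element in (\ref{tele}), we see that $K=\kappa(h)$ commutes with $T$. Hence $K(1)$ is fixed by $E$, and (F1) yields $K(1)=\omega(\im b)1=0$. As $\im b$ is hermitian, $K\in\cC$.

If $b-\tau b$ is hermitian, it equals $\re b-\tau(\re b)$, so $\kappa$ vanishes on it. Obviously $\kappa$ also vanishes on constants and on hermitian elements of $\cN$. Conversely, suppose that $\Lambda(\im b)=0$. After adding $D^2$ sites at each end of the interval we have $E^I_{\im b}=0$. By (\ref{trick}), the hermitian element $b'=\re b+i[\im b,P_I]$ satisfies $b'\Omega=b\Omega$, and we can take $w=h-\omega(h)-b'+\tau b'$.

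Now let $K\in\cC$ be arbitrary. For $n\geq\ell$ define $a_n\in P_n\cA_nP_n$ by $E_{a_n}^{[1,n]}=KT^n\Pi$. Then $a_n=a_n^*$, $\Lambda(a_n)=K$ and $\omega(a_n)=0$. Let $n\geq p$. Since $KT=TK$, the map $E_a^{[1,n]}$ is the same for $a=a_{n-1}$, $a=\tau a_{n-1}$ and $a=a_n$. Put
$$
s_n=i[a_{n-1}-a_n,P_n],\qquad s_n'=i[\tau a_{n-1}-a_n,P_n],\qquad r_n=s_n-s_n'.
$$
These are hermitian elements of $\cA_n$, and (\ref{trick}) gives
\begin{equation}\label{rs}
s_n\Omega=i(a_{n-1}-a_n)\Omega,\qquad r_n\Omega=i(1-U)a_{n-1}\Omega.
\end{equation}
Thus $r_n\in\cE$, $\omega(r_n)=0$ and $\kappa(r_n)=K$.
\end{proof}

From now on we normalize $h$ by $\omega(h)=0$. For $h\in\cE$ we put $K=\kappa(h)$ and $\eps_n=\norm{KT^n}$, and we keep the elements $a_n,s_n,s_n',r_n$ of the last proof. We have $\eps_{n-1}\leq C\eps_n$, so their norms are at most $C\eps_n$. Since $K(1)=0$, (F1) implies that $\eps_n\leq C\theta^n$.

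\begin{lemma}\label{expand}
Let $h\in\cE$. There are an integer $n_0$ and hermitian elements $w_k\in\cA_k\cap\cN$, $k>p$, such that $\norm{w_k}\leq C\theta^k$ and
$$
h\sim h_n+r_n\quad\text{for }n\geq n_0,\qquad\text{where }h_n=\sum_{p<k\leq n}w_k.
$$
\end{lemma}
\begin{proof}
Put $w_k=r_{k-1}-r_k-s_{k-1}+\tau s_{k-1}$. Then $w_k\Omega=0$ by (\ref{rs}), and $r_{k-1}\sim w_k+r_k$. By Lemma \ref{lin}, $h-r_p$ is equivalent to a hermitian $w\in\cN$. After a translation, $w\in\cA_{n_0}$ for some $n_0>p$. Replace $w_{n_0}$ by $w_{n_0}+w$.
\end{proof}

Let us record some consequences. Put $\lambda_k=\gamma_0^{-1}k\norm{w_k}$ and $B=\sum_kk\norm{w_k}$. Since $\pm w_k\leq\norm{w_k}Q_k$ and $r_n\to0$, we have
\begin{equation}\label{dom}
\pm w_k\preceq_k\lambda_kq,\qquad\varphi(h)=\sum_k\varphi(w_k)\quad\text{for invariant states }\varphi.
\end{equation}
We call $\tau^xw_k$ a \emph{term}, with interval $[x+1,x+k]$. The terms whose intervals contain a given pair of neighbouring sites have total norm at most $B$. For $a\in\cA$ we have $\delta_{r_n}(a)\to0$, and therefore
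\begin{equation}\label{form}
\omega(a^*\delta_h(a))=\sum_{k,x}\ip{a\Omega}{(\tau^xw_k)a\Omega}.
\end{equation}
Let $W_L$ be the sum of the terms whose intervals lie in $[1,L]$. Then $W_LP_L=0$. Given a state $\psi$ on $\cA_L$, form the product of its copies on consecutive blocks of length $L$, and let $\tilde\psi$ be the average of the $L$ translates of this product. It is an invariant state, and
\begin{equation}\label{period}
|L\tilde\psi(h)-\psi(W_L)|\leq B,\qquad L\tilde\psi(q)\geq\psi(N_L),\qquad L\tilde\psi(g)\geq\psi(g)\quad(0\leq g\in\cA_L).
\end{equation}

The next lemma transfers the gap from the infinite chain to an open chain. What matters is that the price $C_0$ does not depend on $L$.

\begin{lemma}\label{edge}
If $h$ is admissible, there is a $C_0>0$ such that $\frac{\gamma}{2}Q_L\preceq W_L+C_0q$ for all sufficiently large $L$.
\end{lemma}
\begin{proof}
Let $m\geq p$, $L>2m$, $I=[m+1,L-m]$ and $R=P_{[1,m]}P_{[L-m+1,L]}$. Note that $R\geq P_L$. We first show that for a sufficiently large $m$ and all $L>2m$,
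\begin{equation}\label{bulk}
\ip{\xi}{W_L\xi}\geq\tfrac34\gamma\norm{\xi}^2\qquad\text{for }\xi\in\Ran(R-P_L)\subset\cH_L.
\end{equation}

Consider the direct sum of $D^2$ copies of $\cK_I$, with elements $\eta=(\eta_{\alpha\beta})$. Define a map $\Phi$ of this space into $\cH_L$ by
$$
(\Phi\eta)(\bj\bi\bk)=\sum_{\alpha,\beta}\big(A_\bj\,\eta_{\alpha\beta}(\bi)\,A_\bk\,\rho^{-1/2}\big)_{\alpha\beta},
$$
where $\bj$ and $\bk$ have length $m$. Its range is $\cG_m\otimes\cH_I\otimes\cG_m=\Ran R$, and it intertwines the actions of $\cA_I$. If $u\leq m$ and $\cK_I$ is embedded into $\cK_{[u+1,L-u]}$, the same formula holds with $\bj,\bk$ of length $u$. For such words and for matrix units $e_{\alpha\beta}$, (F1) and its dual give
\begin{align*}
\sum_\bj A_\bj^*e_{\alpha'\alpha}A_\bj&=\delta_{\alpha\alpha'}\rho+O(\theta^u),\\
\sum_\bk A_\bk\rho^{-1/2}e_{\beta\beta'}\rho^{-1/2}A_\bk^*&=\delta_{\beta\beta'}1+O(\theta^u).
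\end{align*}
Consequently
\begin{equation}\label{approx}
|\ip{\Phi\eta'}{a\Phi\eta}-\ip{\eta'}{a\eta}|\leq C\theta^u\norm{a}\norm{\eta}\norm{\eta'},\qquad a\in\cA_{[u+1,L-u]}.
\end{equation}
In particular $\norm{\Phi^*\Phi-1}\leq C\theta^m$.

Let $m$ be large, let $\xi=\Phi\eta$ be a unit vector orthogonal to $\cG_L$, and put $\zeta=(\Phi^*\Phi)^{1/2}\eta$. Then $\norm{\zeta}=1$ and $\norm{\zeta-\eta}\leq C\theta^m$. A family of multiples of $\Omega$ is mapped by $\Phi$ into $\cG_L$, so (\ref{approx}) implies that $|\ip{\Omega}{\zeta_{\alpha\beta}}|\leq C\theta^m$. Applying (G2) and (\ref{form}) to each $\zeta_{\alpha\beta}$ we obtain
\begin{equation}\label{zeta}
\sum_{k,x}\ip{\zeta}{(\tau^xw_k)\zeta}\geq\gamma-C\theta^{2m}.
\end{equation}
We compare this sum with $\ip{\xi}{W_L\xi}$ term by term. A term whose interval lies in $I$ has exactly the same expectation in $\xi$ and in $\zeta$, because $\Phi^*\Phi$ commutes with $\cA_I$. A term whose interval is disjoint from $I$ annihilates $\zeta$, and if it occurs in $W_L$, it annihilates $\Ran R$ as well. The other terms cross an end of $I$ and have total norm at most $2B$. To those with $k\leq m/2$ we apply (\ref{approx}) with $u=\lfloor m/2\rfloor$. Those with $k>m/2$ have total norm at most $2\sum_{k>m/2}k\norm{w_k}$. Hence the difference between $\ip{\xi}{W_L\xi}$ and the left side of (\ref{zeta}) tends to $0$ as $m\to\infty$, uniformly in $L$ and $\xi$. This proves (\ref{bulk}), and we now fix $m$.

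The rest is a Schur complement estimate. Only the terms which cross an end of $I$ fail to commute with $R$, so $\norm{RW_L(1-R)}\leq2B$. Since $e(h)=0$, (\ref{period}) yields $W_L\geq-B$. Let $\xi\perp\cG_L$, $\xi_1=R\xi$ and $\xi_2=(1-R)\xi$. By (\ref{bulk}),
$$
\ip{\xi}{W_L\xi}\geq\tfrac34\gamma\norm{\xi_1}^2-4B\norm{\xi_1}\norm{\xi_2}-B\norm{\xi_2}^2\geq\tfrac{\gamma}{2}\norm{\xi}^2-t\norm{\xi_2}^2,
$$
where $t=\gamma/2+B+16B^2/\gamma$. Both $W_L$ and $1-R$ annihilate $\cG_L$. Therefore $\frac\gamma2Q_L\leq W_L+t(1-R)$. Finally, $1-R\leq Q_m+\tau^{L-m}Q_m\preceq2m\gamma_0^{-1}q$ by (F2).
\end{proof}

\begin{lemma}\label{peierls}
An interaction $h$ with $\omega(h)=0$ is admissible if and only if there is a $c>0$ such that
\begin{equation}\label{coer}
\varphi(h)\geq c\,\varphi(q)\quad\text{for all invariant states }\varphi.
\end{equation}
If $h$ is admissible and $\kappa(h)=0$, then $h\succeq cq$ for some $c>0$.
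\end{lemma}
\begin{proof}
Suppose that (\ref{coer}) holds. Then (G1) for $h$ follows from (G1) for $q$. By (F4), applied to $h-cq$, we have $\omega(a^*\delta_h(a))\geq c\,\omega(a^*\delta_q(a))$. So (G2) carries over from $q$ to $h$ as well.

Now let $h$ be admissible. Put $C_1=\sum_kk\lambda_k$ and $\nu=\gamma/(4C_0+8C_1)$. The invariant states with $\varphi(q)\geq\nu$ form a weak$^*$ compact set which does not contain $\omega$. By (G1), $\varphi(h)$ is bounded below on this set by some $\mu>0$. Since $\varphi(q)\leq1$ and $\varphi(h)\geq0$, it follows that $\varphi(h)\geq\mu(\varphi(q)-\nu)$ for all invariant $\varphi$. By (\ref{period}),
$$
W_L-\mu N_L\geq-(B+\mu\nu L).
$$
The left side is unchanged when it is multiplied by $Q_L$ on both sides. Hence
$$
W_L-\mu N_L\geq-M\tfrac\gamma2Q_L,\qquad\text{where }M=2(B+\mu\nu L)/\gamma.
$$
For large $L$, Lemma \ref{edge} now gives
$$
(1+M)W_L\succeq\big(\mu(L-p+1)-MC_0\big)q.
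$$
By the choice of $\nu$ we have $(1+M)(C_0+2C_1)=\mu L/2+O(1)$. Fix a large $L\geq n_0$ for which this number is smaller than $\mu(L-p+1)$. Then $W_L\succeq(2C_1+cL)q$ for some $c>0$. On the other hand, by (\ref{dom}),
$$
W_L\sim\sum_{k\leq L}(L-k+1)w_k\preceq Lh_L+C_1q.
$$
Thus $h_L\succeq(c+C_1/L)q$. Since $\sum_{k>L}\lambda_k\leq C_1/L$, this and (\ref{dom}) imply (\ref{coer}). If $\kappa(h)=0$, then $r_L=0$ and $h\sim h_L\succeq cq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (i)$\to$(ii) take $y=g^{1/2}$. If $h\sim y^*y$, then $\omega(y^*y)=0$, so $y^*y\in\cN$ and (iii) follows from Lemma \ref{lin}.

Assume (iii). By Lemma \ref{peierls}, $h-cq$ is equivalent to a positive $g_0\in\cA_n$ for some $n\geq p$. As $\omega(g_0)=0$, we have $g_0P_n=0$. The element $g=g_0+c(n-p+1)^{-1}N_n$ is equivalent to $h$, and its kernel is $\cG_n$ by (F2). This is (i).

Every $K\in\cC$ equals $\kappa(h)$ for some $h\in\cE$. If $t>\sum_k\lambda_k$, then $h+tq$ is admissible by (\ref{dom}) and Lemma \ref{peierls}, and $\kappa(h+tq)=K$. The map $Y\mapsto Y-\tr(\rho Y)1$ on $V$ belongs to $\cC$. Hence $\cC=\{0\}$ if and only if $V=\dC1$. By (F1), this means that $E$ has no eigenvalues other than $0$ and $1$.
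\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
\emph{The upper bound.} Take $c$ from (\ref{coer}) and choose $n_1\geq n_0$ with $\sum_{k>n_1}\lambda_k\leq c/4$. The interaction $h'=h_{n_1}-\frac c2q$ lies in $\cN$, and $\varphi(h')\geq\frac c4\varphi(q)$ for invariant $\varphi$. By Lemma \ref{peierls}, $h'$ is admissible and $h'\succeq0$. Therefore, for all large $n$,
\begin{equation}\label{up}
h\sim h'+\tfrac c2q+\sum_{n_1<k\leq n}w_k+r_n\ \succeq_n\ \tfrac c4q+s_n-s_n'.
\end{equation}

Consider the projection $F=P_{[2,n]}-P_n$. We have $FP_n=0$, and $\norm{FP_k}\leq C\theta^k$ for $p\leq k\leq n$ by (F3). As in the martingale method of \cite{n}, write $1=Q_p+\sum_{k=p}^{n-1}P_kQ_{k+1}+P_n$. This gives $\norm{F\xi}\leq C\sum_{k=p}^n\theta^k\norm{Q_k\xi}$ for $\xi\in\cH_n$. By the Cauchy--Schwarz inequality and (F2),
$$
F\leq C\sum_{k=p}^n\theta^kQ_k\preceq_nC_2q,
$$
with $C_2$ independent of $n$. Now $s_n'=z+z^*$, where $z=i(\tau a_{n-1}-a_n)P_n$. Since $P_{[2,n]}z=z$ and $P_nz=0$, we have $z=Fz$. Hence, for every $t>0$,
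$$
\pm s_n'\leq tF+t^{-1}\norm{z}^2\preceq_ntC_2q+Ct^{-1}\eps_n^2.
$$
The mirror image of this argument, with $P_{[1,n-1]}-P_n$ in place of $F$, gives the same bound for $\pm s_n$. Taking $t=c/(8C_2)$ we obtain from (\ref{up}) that $h+C\eps_n^2\succeq_n0$. Thus $f_n(h)\leq C\eps_n^2$.

\emph{The lower bound.} Suppose that $n\geq p$ and $h+f\sim g$ with $0\leq g\in\cA_n$. Then $f=\omega(g)\geq0$, and we must show that $\eps_n^2\leq Cf$. This is clear if $nf\geq1$, because $\eps_n\leq C\theta^n$. So let $nf<1$. For each state $\psi$ on $\cA_n$, (\ref{period}) gives $\psi(g)\leq n\tilde\psi(h)+nf\leq\psi(W_n)+B+1$. That is,
$$
g\leq W_n+B+1.
$$
For $X,Y\in M_D$ and $0\leq k\leq n$ define $\zeta=\zeta_k(X,Y)\in\cK_{[1,n]}$ by
$$
\zeta(\bi)=XA_{i_1}\cdots A_{i_k}\,Y\,A_{i_{k+1}}\cdots A_{i_n}.
$$
Then $\norm{\zeta}\leq\norm{X}\norm{Y}$. A term of $W_n$ annihilates $\zeta$ unless its interval contains both $k$ and $k+1$, so $\ip{\zeta}{g\zeta}\leq(2B+1)\norm{\zeta}^2$. Put $v=(g-f)\Omega$. Since $|\ip{\zeta}{g\Omega}|^2\leq f\ip{\zeta}{g\zeta}$ and $f<1$, we get
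\begin{equation}\label{test}
|\ip{\zeta_k(X,Y)}{v}|\leq C\sqrt f\,\norm{X}\norm{Y}.
\end{equation}

Let $\widehat E(X)=\rho^{-1}\sum_jA_j^*\rho XA_j$. The dual of (F1) says that $\norm{\widehat E^k(X)-\tr(\rho X)1}\leq C\theta^k\norm{X}$. Assume that $\tr(\rho X)=0$ and put $\xi=\zeta_n(X,Y)$. Computing in $\cK_{[1,n+x]}$ and summing over the first $x$ letters, we find
$$
\ip{\xi}{U^xv}=
\begin{cases}
\ip{\zeta_{n-x}(\widehat E^x(X),Y)}{v},&0\leq x\leq n,\\[2pt]
\ip{\zeta_0(X_x,1)}{v},&x>n,
\end{cases}
$$
where $X_x=\widehat E^{x-n}(\widehat E^n(X)Y)$. The matrix $X_x$ is within $C\theta^x\norm{X}\norm{Y}$ of a scalar, and this scalar does not contribute because $v\perp\Omega$. So in both cases (\ref{test}) yields
$$
|\ip{\xi}{U^xv}|\leq C\theta^x\sqrt f\,\norm{X}\norm{Y}.
$$

Now apply Lemma \ref{cob} to $g\in\cE$. It provides $b\in\cA_n$ with $b\Omega=\sum_{x\geq0}U^xv$ and $\Lambda(\im b)=\kappa(g)=K$. Write $E_b$ for $E_b^{[1,n]}$. We have $\ip{\xi}{b\Omega}=\tr(X^*\rho E_b(Y^*))$, and $X^*\rho$ is an arbitrary matrix of trace zero. Summation over $x$ gives
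$$
|\tr(ZE_b(Y))|\leq C\sqrt f\,\norm{Z}\norm{Y}\qquad\text{whenever }\tr Z=0.
$$
Thus $E_b(Y)$ is within $C\sqrt f\norm{Y}$ of a scalar. The same is then true of $E_{b^*}(Y)=E_b(Y^*)^*$, and hence of $KT^n(Y)=\Pi E_{\im b}(Y)$ for $Y\in V$. But the functional $\tr(\rho\,\cdot\,)$ is $T$-invariant and $T^kK\to0$, so this functional vanishes on the range of $K$. It follows that $\norm{KT^n(Y)}\leq C\sqrt f\norm{Y}$, that is, $\eps_n^2\leq Cf$.
\end{proof}

\section{Concluding Remarks}

1. The AKLT state \cite{aklt} is given by $A_j=\sigma_j/\sqrt3$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Here $V=M_2$, $T\sigma_j=-\sigma_j/3$ and $\ell=2$. The AKLT interaction is $Q_2$. Since $Q_2+\tau Q_2$ has the kernel $\cG_3$, we have $Q_2\succeq cq$ for some $c>0$. Let $S\in\cA_1$ be the third spin component, whose nonzero entries in this basis are $S_{12}=-i$ and $S_{21}=i$. Then $(S\Omega)(j)=-\frac12[\sigma_3,A_j]$. So (\ref{tele}) holds for $S$ with any $b\in\cA_2$ such that $(b\Omega)(\bi)=-\frac12\sigma_3A_\bi$. We obtain $\Lambda(b)(Y)=-\frac12\sigma_3Y$ and
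$$
\kappa(Q_2+tS)(Y)=\tfrac{it}{4}[\sigma_3,Y].
$$
By (\ref{dom}) and Lemma \ref{peierls}, $Q_2+tS$ is admissible for small real $t$. If $t\neq0$, it is not frustration-free, and $f_n(Q_2+tS)$ lies between two positive multiples of $9^{-n}$ for all large $n$.

2. A symmetry can force $\kappa(h)$ to vanish. Suppose that the matrices $A_j$ and $h$ are real. Then $b$ can be chosen real, so $\kappa(h)$ anticommutes with complex conjugation and therefore with transposition. Thus $\kappa(h)$ intertwines the restrictions of $T$ to the symmetric and to the antisymmetric matrices. If these restrictions have no common eigenvalue, then by Theorem \ref{main} \emph{every} real admissible interaction is equivalent to a parent interaction plus a constant.

3. In the language of \cite{gmm}, Theorem \ref{main} shows that an admissible interaction of type I is frustration-free. The uniqueness in (G1) cannot be dropped here, even for a product state. Take $\dC\oplus\dC^3$ as the one-site space, and let $\omega$ be the product state given by the first summand. Let $h\in\cA_2$ be zero on $\dC\otimes\dC$, equal to the interaction $Q_2+tS$ of Remark 1 (with small $t\neq0$) on $\dC^3\otimes\dC^3$, and equal to a constant $J$ on the two mixed summands. Since $e(Q_2+tS)=0$, the open chain Hamiltonians of $Q_2+tS$ are bounded below uniformly in their length, by the argument used for (\ref{period}). So for large $J$ every maximal finite run of sites in $\dC^3$ has energy at least $1$. Hence $e(h)=\omega(h)=0$, (G2) holds, and $h\in\cN$. But if $h$ were equivalent to a positive element, compression to $\dC^3$ at every site would make $Q_2+tS$ frustration-free.

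4. For general gapped Hamiltonians, Hastings \cite{h} constructed approximately frustration-free decompositions, and Kitaev (\cite{k}, Appendix D) constructed decompositions into quasi-local terms which annihilate the ground state. Exponential convergence of a local relaxation hierarchy was proved by Lin, Rivera Cardoso and Bondesan \cite{lrb} for weak perturbations of non-interacting chains. Theorems \ref{main} and \ref{rate} require an exact matrix product ground state. In return they need no smallness assumption, the decompositions are exact and of strictly finite range, and the upper bound for the error is matched by a lower bound.

\end{document}
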